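\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\uad}{u_{\mathrm{ad}}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{The adiabatic theorem for 1D shape resonances: a maximum principle approach.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the adiabatic theorem of Faraj, Mantile and Nier for a cluster of shape resonances with artificial interface conditions. A polynomial resolvent bound is deduced from a maximum principle on the island and from the sign of the outgoing flux. One corrector and an absorption argument turn this rough bound into the theorem. No assumption is added, and the error $\varepsilon^{1-\delta}$ is improved to $\varepsilon$ times a power of $|\log\varepsilon|$.
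\end{abstract}

\section{Introduction}

A complex deformation turns resonant states into $L^{2}$ eigenvectors, but it destroys the uniform bound on the propagator on which adiabatic theory rests. Faraj, Mantile and Nier \cite{FMN} (see also \cite{Ni}) restored this bound for quantum wells in a one-dimensional semiclassical island $(a,b)$. They impose interface conditions at $a$ and $b$ which match the deformation parameter $\theta_{0}=ih^{N_{0}}$, $N_{0}>1$, and they obtain a dissipative Hamiltonian $H(t)$. Their main result, \cite[Theorem~7.1]{FMN}, concerns the equation
$$
i\varepsilon\partial_{t}u=H(t)u\,,\qquad \varepsilon=e^{-\tau/h}\,,
$$
with an arbitrary $\tau>0$. It says that a solution which starts in the range of the spectral projection $P_{0}$ on a cluster of resonances follows the reduced dynamics in this range, up to an error $\mathcal{O}(\varepsilon^{1-\delta})$ for any $\delta>0$. It is applied to a transport model in \cite{FMN2}. For the unmodified operator, other adiabatic theorems are available: \cite{Per}\cite{ASFr}\cite{ElHa} deal with time scales limited by the lifetime, and Hitrik, Mantile and Sj\"ostrand \cite{HMS} reach longer ones in the microlocally weighted spaces of \cite{HeSj}. We know of no proof of \cite[Theorem~7.1]{FMN} other than the original one.

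That proof has a stationary and a dynamical part. The stationary part goes through Agmon estimates, a Grushin problem and a Krein formula with $4\times4$ matrices. It gives an exponentially accurate description of the resolvent, from which $h$-independent bounds on $P_{0}$ and $\partial_{t}P_{0}$ are extracted. The dynamical part adapts Nenciu's higher order projections \cite{Nen} to non self-adjoint operators with a small gap, and then comes back to first order.

A shorter route to first order estimates is the integration by parts of Kato \cite{Kat1} and of Avron, Seiler and Yaffe \cite{ASY}. It has been carried out for contractive evolutions in \cite{AFGG} and, with time-dependent domains, by Schmid \cite{Sch}. These abstract results leave the stationary part untouched. Moreover the reduced dynamics is bounded in \cite{Sch}, as in \cite{FMN}, by Gronwall's lemma. This costs a factor $\exp(T\max\|[\partial_{t}P_{0},P_{0}]\|)$, which $\varepsilon$ does not compensate if one only knows that $\|\partial_{t}P_{0}\|\leq h^{-M}$ for some large $M$.

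Our proof rests on two observations. The first one is that Gronwall's lemma can be avoided. With the corrector of \cite{Kat1}\cite{ASY}, the distance between the exact solution $u$ and the reduced one $\uad$ satisfies
$$
\max_{t}\|u-\uad\|\leq C\varepsilon h^{-M}\max_{t}\|\uad\|
\leq C\varepsilon h^{-M}\Big(\|u(0)\|+\max_{t}\|u-\uad\|\Big)\,,
$$
and the last term is absorbed by the left-hand side. Hence \emph{any} polynomial bound on the resolvent along one contour implies the theorem.

The second one is that such a bound is elementary. When $z$ stays at a distance of order $h^{N_{0}}$ from the Dirichlet eigenvalues of the island, a solution of $(H-z)\varphi=0$ in $(a,b)$ reaches its maximal modulus at $a$ or at $b$. In $\Imag\langle\varphi,(H-z)\varphi\rangle$, the outgoing flux, of size $h(|\varphi(a)|^{2}+|\varphi(b)|^{2})$, therefore dominates the contribution of the island, which carries the factor $\Imag z=\mathcal{O}(h^{N_{0}})$. This replaces the whole stationary part.

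The tools are classical. The comparison with a Dirichlet problem comes from \cite{HeSj}\cite{CDKS}, and flux identities go back to Gamow's theory of decay. The fact that the island is almost conservative while the exterior is not is also what makes the Krein matrix invertible in \cite[Section~6]{FMN}. Besides textbook functional analysis, the only result used without proof is Kato's existence theorem for evolution equations with a fixed domain.

\medskip
The paper is divided as follows.
\begin{itemize}
\item Section~\ref{se.model} lists the assumptions, puts the Hamiltonian in divergence form and constructs its dynamical system.
\item The maximum principle and the resolvent estimate are proved in Section~\ref{se.res}.
\item The adiabatic theorem, Theorem~\ref{th.main}, is stated and proved in Section~\ref{se.adiab}.
\item The appendix recalls Kato's theorem and Duhamel's formula.
\end{itemize}

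\section{The deformed Hamiltonian}
\label{se.model}

The model is the one of \cite{FMN}. After a constant change of phase outside the island, it is given by a quadratic form on $H^{1}(\R)$.

\subsection{Assumptions}
\label{se.hyp}

Fix $I=(a,b)$, $T>0$, $c>0$ and $N_{0}>1$, and set
$$
\vartheta=h^{N_{0}}\,,\qquad \theta_{0}=i\vartheta\,,\qquad
\eta(x)=e^{-2i\vartheta\,1_{\R\setminus I}(x)}\,.
$$
The potential $\cV(t)=V(t)-W_{1}^{h}(t)-W_{2}^{h}(t)$ is real and supported in $[a,b]$, with wells
$$
W_{1}^{h}(x,t)=\sum_{j=1}^{M_{1}}w_{j}\Big(\frac{x-x_{j,1}}{h},t\Big)\,,\qquad
W_{2}^{h}(t)=\sum_{j=1}^{M_{2}}h\,\alpha_{j}(t)\,\delta_{x_{j,2}}\,.
$$
The points $x_{j,1},x_{j,2}\in I$ are fixed and the $w_{j}(\cdot,t)$ vanish outside a fixed compact set. Let $H_{D}(t)$ be the self-adjoint Dirichlet realization of $-h^{2}\partial_{x}^{2}+\cV(t)$ on $I$. The functions $V$, $w_{j}$, $\alpha_{j}$, and $\lambda^{0}$ below, may depend on $h$. We assume, for all $t\in[0,T]$:
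\begin{description}
\item[(H1)] $V,w_{j}\in\mathcal{C}^{2}([0,T];L^{\infty})$ and $\alpha_{j}\in\mathcal{C}^{2}([0,T])$. Their time derivatives of order $0$, $1$ and $2$ are bounded by $1/c$.
\item[(H2)] There is a continuous function $\lambda^{0}$ such that $c\leq\lambda^{0}(t)\leq V(x,t)-c$ on $I$.
\item[(H3)] $H_{D}(t)$ has $\ell$ eigenvalues $\lambda_{1}^{h}(t),\ldots,\lambda_{\ell}^{h}(t)$ at distance at most $c/4$ from $\lambda^{0}(t)$. The rest of its spectrum is at distance at least $c$ from $\lambda^{0}(t)$.
\end{description}
For small $h$ these conditions follow from those of \cite[Theorem~7.1]{FMN}, where in addition $\alpha_{j}>0$, $\lambda^{0}$ is $\mathcal{C}^{2}$ and $|\lambda_{j}^{h}-\lambda^{0}|\leq h/c$.

We always suppose $h\leq h_{0}$. The small constant $h_{0}$ and the constants $C$ depend only on the fixed data above and on the number $\Xi$ chosen in \eqref{eq.G}. Choose $d>0$ such that $(a+3d,b-3d)$ is nonempty and contains all the points $x_{j,1},x_{j,2}$. It then contains the supports of the wells. Fix also a real cut-off
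$$
\chi\in\mathcal{C}^{\infty}_{0}((a+d,b-d))\,,\qquad \chi=1\ \text{on}\ [a+2d,b-2d]\,.
$$

\subsection{Interface conditions and divergence form}

The operator $H^{h}_{\theta_{0},\cV(t)}(\theta_{0})$ of \cite{FMN} acts as $-h^{2}\eta\partial_{x}^{2}+\cV(t)$ in $\R\setminus\{a,b\}$. Its domain consists of the $u\in H^{1}(\R\setminus\{a,b\})$ for which the result is in $L^{2}$ and
\begin{align*}
u(a^{+})&=e^{-i\vartheta}u(a^{-})\,,& u'(a^{+})&=e^{-3i\vartheta}u'(a^{-})\,,\\
u(b^{-})&=e^{-i\vartheta}u(b^{+})\,,& u'(b^{-})&=e^{-3i\vartheta}u'(b^{+})\,.
\end{align*}
Multiply $u$ by $e^{-i\vartheta}$ outside $I$. For the new function, still called $u$, these conditions say that $u$ and $\eta u'$ are continuous at $a$ and $b$. This transformation is unitary and independent of $t$. We may therefore work with
$$
H(t)=-h^{2}\partial_{x}\eta\,\partial_{x}+\cV(t):\ H^{1}(\R)\to H^{-1}(\R)\,,
$$
and with its realization in $L^{2}(\R)$ on the domain $D(H(t))=\{u\in H^{1}(\R),\ H(t)u\in L^{2}(\R)\}$.

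The $L^{2}$ norm and the corresponding operator norm are denoted by $\|\cdot\|$. The pairing $\langle\cdot,\cdot\rangle$ is antilinear on the left, and a dot stands for $\partial_{t}$. The space $H^{1}=H^{1}(\R)$ carries the norm $\|u\|_{1}^{2}=\|hu'\|^{2}+\|u\|^{2}$ and $H^{-1}$ carries the dual norm $\|\cdot\|_{-1}$. The Sobolev inequality
\begin{equation}
\label{eq.sob}
h\|u\|_{L^{\infty}}^{2}\leq\|u\|_{1}\|u\|
\end{equation}
and (H1) give $|\langle u,\partial_{t}^{k}\cV u\rangle|\leq C\|u\|_{1}\|u\|$ for $k\leq2$. Hence $H\in\mathcal{C}^{2}([0,T];\cL(H^{1},H^{-1}))$ and
\begin{gather}
\label{eq.bound}
\|\partial_{t}^{k}H\|_{\cL(H^{1},H^{-1})}\leq C\,,\qquad k=0,1,2\,,\\
\label{eq.gard}
\Real\langle u,Hu\rangle\geq\tfrac12\|u\|_{1}^{2}-C\|u\|^{2}\,,\\
\label{eq.diss}
\Imag\langle u,Hu\rangle=-\sin(2\vartheta)\,\|hu'\|^{2}_{L^{2}(\R\setminus I)}\leq0\,.
\end{gather}
In particular $(\Real-\Imag)\langle u,(H-iC)u\rangle\geq\frac12\|u\|_{1}^{2}$. By the Lax--Milgram and Lumer--Phillips theorems, $-iH(t)$ generates a contraction semigroup on $L^{2}(\R)$ for each $t$.

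\subsection{The dynamical system}

The point interactions make $D(H(t))$ depend on time. We remove them by an exponential change of unknown, a device used for rough potentials in \cite{HaLa}\cite{DeWe}. The terminology is recalled in Appendix~\ref{se.app}.

\begin{proposition}
\label{pr.dyn}
For every $\varepsilon>0$, the family $\frac{1}{i\varepsilon}H(t)$ generates a dynamical system of contractions $U^{\varepsilon}(t,s)$, $0\leq s\leq t\leq T$, on $L^{2}(\R)$.
\end{proposition}

\begin{proof}
No uniformity in $h$ or $\varepsilon$ is needed here. Set
$$
g(x,t)=-\frac{\chi(x)}{2h}\sum_{j=1}^{M_{2}}\alpha_{j}(t)\,|x-x_{j,2}|\,.
$$
This function is Lipschitz in $x$ and supported in $I$, and $h^{2}g''+W_{2}^{h}$ is bounded. Thus
$$
e^{-g}He^{g}=-h^{2}\partial_{x}\eta\,\partial_{x}-2h^{2}g'\partial_{x}+\big(\cV-h^{2}g''-h^{2}(g')^{2}\big)\,,
$$
where the coefficients of the last two terms belong to $\mathcal{C}^{2}([0,T];L^{\infty})$. The operators
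$$
A(t)=e^{-g(t)}\Big(\frac{1}{i\varepsilon}H(t)-\dot g(t)\Big)e^{g(t)}
$$
therefore have the common domain $D=\{y\in H^{1},\ \eta y'\in H^{1}\}$, and $t\mapsto A(t)y$ is $\mathcal{C}^{1}$ for $y\in D$. Let $\omega=\sup|\dot g|$. The middle factor of $A(t)$ generates a semigroup bounded by $e^{\omega\sigma}$ at time $\sigma$, and $\|e^{g(t')-g(t)}\|\leq e^{\omega|t'-t|}$. Hence the stability condition \eqref{eq.stab} holds with $M=e^{2\sup|g|+\omega T}$.

By Theorem~\ref{th.kato}, $A(t)$ generates a dynamical system $S(t,s)$. Then $\frac{1}{i\varepsilon}H(t)$ generates $U^{\varepsilon}(t,s)=e^{g(t)}S(t,s)e^{-g(s)}$. By \eqref{eq.diss} the norm of a classical solution is nonincreasing, so $\|U^{\varepsilon}(t,s)\|\leq1$ by density.
\end{proof}

By Lemma~\ref{le.duh}, every classical solution of $i\varepsilon\dot u=H(t)u+r(t)$ with $r\in\mathcal{C}^{0}([s,T];L^{2})$ satisfies
\begin{equation}
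\label{eq.duh}
u(t)=U^{\varepsilon}(t,s)u(s)+\frac{1}{i\varepsilon}\int_{s}^{t}U^{\varepsilon}(t,\sigma)r(\sigma)\,d\sigma\,.
\end{equation}
For arbitrary $u(s)\in L^{2}$ and continuous $r$, this formula is, as usual, the definition of the solution.

\section{Resolvent estimates}
\label{se.res}

In this section the time is frozen and often omitted; all the constants are uniform in $t$. Fix any $\Xi\geq2/c$ and set
\begin{equation}
\label{eq.G}
\begin{aligned}
\Omega(t)&=\{z\in\C,\ |\Real z-\lambda^{0}(t)|\leq c/2,\ |\arg z|\leq\vartheta\}\,,\\
G(t)&=\{z\in\Omega(t),\ \dist(z,\sigma(H_{D}(t)))\geq\vartheta/\Xi\}\,.
\end{aligned}
\end{equation}
On the trapezoid $\Omega(t)$, (H1) and (H2) give
\begin{equation}
\label{eq.z}
c/2\leq|z|\leq C\,,\qquad|\Imag z|\leq C\vartheta\,,\qquad V-\Real z\geq c/2\ \text{ on }I\,.
\end{equation}
Its positively oriented boundary $\Gamma(t)$ lies in $G(t)$. Indeed $|\Imag z|\geq c\vartheta/2$ on the slanted sides, and the vertical sides are at distance at least $c/4$ from $\sigma(H_{D}(t))$ by (H3).

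\subsection{The decoupled Dirichlet problem}

The restriction of the form of $H$ to $Y=\{u\in H^{1},\ u(a)=u(b)=0\}$ defines the normal operator
$$
H_{\infty}=H_{D}\oplus e^{-2i\vartheta}\big(-h^{2}\Delta^{D}_{\R\setminus[a,b]}\big)\,,\qquad
\sigma(H_{\infty})=\sigma(H_{D})\cup e^{-2i\vartheta}\R_{+}\,.
$$
For $z\in G$ and $\lambda\in\sigma(H_{\infty})$ we have $|\lambda-z|\geq\vartheta/C$, hence $1+|\lambda|\leq C\vartheta^{-1}|\lambda-z|$. By \eqref{eq.bound} and \eqref{eq.gard}, the norms $\|u\|_{1}$ and $\|(1+|H_{\infty}|)^{1/2}u\|$ are uniformly equivalent on $Y$. The spectral theorem then shows that, for $z\in G$ and $f\in H^{-1}$, there is a unique $u_{0}\in Y$ such that $(H-z)u_{0}=f$ in $\R\setminus\{a,b\}$, and that
\begin{equation}
\label{eq.dir}
\|u_{0}\|_{1}\leq C\vartheta^{-1}\|f\|_{-1}\,.
\end{equation}

\subsection{A maximum principle on the island}

\begin{lemma}
\label{le.max}
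Let $z\in G$ and let $\varphi\in H^{1}(I)$ solve $(-h^{2}\partial_{x}^{2}+\cV-z)\varphi=0$ in $I$. Then
$$
\max_{[a,b]}|\varphi|=\max\{|\varphi(a)|,|\varphi(b)|\}\,.
$$
\end{lemma}

\begin{proof}
Set $p=|\varphi|^{2}$ and normalize $\max p=1$. The intervals $[a,a+3d]$ and $[b-3d,b]$ do not meet the wells. On them $\varphi\in W^{2,\infty}$ and, by \eqref{eq.z},
\begin{equation}
\label{eq.conv}
h^{2}p''=2|h\varphi'|^{2}+2(V-\Real z)\,p\geq c\,p\,.
\end{equation}
On the first interval this implies
$$
p(x)\leq e^{-\sqrt{c}\,(x-a)/h}+e^{-\sqrt{c}\,(a+3d-x)/h}\,,
$$
because the difference of the two sides is nonpositive at the ends and convex wherever it is positive. The second interval is symmetric. Since $\supp\chi'$ lies in their middle thirds, we get $p\leq2e^{-\sqrt{c}\,d/h}$ on $\supp\chi'$. Now $\chi\varphi\in Y$ and
$$
(H-z)(\chi\varphi)=h^{2}\chi''\varphi-2h^{2}(\chi'\varphi)'\,.
$$
Hence \eqref{eq.sob} and \eqref{eq.dir} yield, for small $h$,
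$$
\|\chi\varphi\|_{L^{\infty}}^{2}\leq Ch^{-1}\vartheta^{-2}e^{-\sqrt{c}\,d/h}<1\,.
$$
So $p<1$ on $[a+2d,b-2d]$. On $[a,a+2d]$ and on $[b-2d,b]$ the function $p$ is convex by \eqref{eq.conv}. It must therefore take the value $1$ at $a$ or at $b$.
\end{proof}

\subsection{The problem on the whole line}

\begin{proposition}
\label{pr.res}
For $z\in G(t)$, the operator $H(t)-z:H^{1}\to H^{-1}$ is invertible and
$$
\|(H(t)-z)^{-1}\|_{\cL(H^{-1},H^{1})}\leq C\vartheta^{-2}\,.
$$
\end{proposition}

\begin{proof}
\textbf{a)} Let $u\in H^{1}$ and $f=(H-z)u$. Write $u=u_{0}+\varphi$ with $u_{0}$ as in \eqref{eq.dir}. Then
\begin{equation}
\label{eq.F}
F:=(H-z)\varphi=f-(H-z)u_{0}\quad\text{satisfies}\quad
\|F\|_{-1}\leq C\vartheta^{-1}\|f\|_{-1}\,,\quad\supp F\subset\{a,b\}\,.
\end{equation}
Set $m^{2}=|\varphi(a)|^{2}+|\varphi(b)|^{2}$. Inside $I$, Lemma~\ref{le.max} gives $|\varphi|\leq m$. Outside $I$, $\varphi$ is an $L^{2}$ solution of $-h^{2}\varphi''=\kappa^{2}\varphi$ with $\kappa=e^{i\vartheta}\sqrt{z}$ (principal root). Since $\vartheta/2\leq\arg\kappa\leq3\vartheta/2$, we have $\Imag\kappa\geq\vartheta/C$ and
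$$
\varphi(x)=\varphi(a)e^{i\kappa(a-x)/h}\ \text{ for }x<a\,,\qquad
\varphi(x)=\varphi(b)e^{i\kappa(x-b)/h}\ \text{ for }x>b\,.
$$
It follows that
\begin{equation}
\label{eq.mass}
\|\varphi\|^{2}\leq\Big(b-a+\frac{h}{2\Imag\kappa}\Big)m^{2}\leq C\vartheta^{-1}\,hm^{2}\,.
\end{equation}

\noindent\textbf{b)} The exterior contributes to $\langle\varphi,F\rangle=\langle\varphi,(H-z)\varphi\rangle$ the quantity
$$
\int_{\R\setminus I}\big(e^{-2i\vartheta}|h\varphi'|^{2}-z|\varphi|^{2}\big)\,dx
=e^{-2i\vartheta}\big(|\kappa|^{2}-\kappa^{2}\big)\frac{hm^{2}}{2\Imag\kappa}
=-ie^{-i\vartheta}\sqrt{z}\;hm^{2}\,.
$$
As $\cV$ is real, we obtain the flux inequality
\begin{equation}
\label{eq.flux}
-\Imag\langle\varphi,F\rangle
=\Real\big(e^{-i\vartheta}\sqrt{z}\big)\,hm^{2}+\Imag z\int_{I}|\varphi|^{2}\,dx
\geq\Big(\frac{\sqrt{c}}{2}\,h-C\vartheta\Big)m^{2}\geq\frac{\sqrt{c}}{4}\,hm^{2}\,.
\end{equation}
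The last step uses $\vartheta=o(h)$, that is $N_{0}>1$. Combining \eqref{eq.gard}, \eqref{eq.mass} and \eqref{eq.flux} gives
$$
\|\varphi\|_{1}^{2}\leq2|\langle\varphi,F\rangle|+C\|\varphi\|^{2}
\leq C\vartheta^{-1}|\langle\varphi,F\rangle|\leq C\vartheta^{-1}\|\varphi\|_{1}\|F\|_{-1}\,.
$$
With \eqref{eq.F} and \eqref{eq.dir}, this proves $\|u\|_{1}\leq C\vartheta^{-2}\|(H-z)u\|_{-1}$.

\noindent\textbf{c)} Thus $H-z$ is injective with closed range. The bilinear form $\langle\bar v,(H-z)u\rangle$ is symmetric in $u$ and $v$. So if $v\in H^{1}$ annihilates the range, then $(H-z)\bar v=0$ and $v=0$. Hence $H-z$ is onto.
\end{proof}

\subsection{Counting the resonances}

By Proposition~\ref{pr.res}, the spectral projection
\begin{equation}
\label{eq.P}
P_{0}(t)=\frac{1}{2i\pi}\int_{\Gamma(t)}(z-H(t))^{-1}\,dz
\end{equation}
is well defined. The next statement identifies it and plays no part in the adiabatic estimate.

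\begin{proposition}
\label{pr.rank}
The projection $P_{0}(t)$ has rank $\ell$. The spectrum of $H(t)$ in $\Omega(t)$ consists of $\ell$ eigenvalues, counted with algebraic multiplicity, which lie within $\vartheta/\Xi$ of $\{\lambda_{1}^{h}(t),\ldots,\lambda_{\ell}^{h}(t)\}$.
\end{proposition}

\begin{proof}
Apply the previous proof to $H_{\mu}=H-i\mu h(\delta_{a}+\delta_{b})$, $\mu\geq0$. Since $H_{\mu}u_{0}=Hu_{0}$, the statements \eqref{eq.F} and \eqref{eq.mass} hold uniformly in $\mu$. The inequality \eqref{eq.gard} is unchanged, and the lower bound in \eqref{eq.flux} gains the term $\mu hm^{2}$. So $H_{\mu}-z$ is invertible for $z\in G$, and for $f\in L^{2}$ the function $\varphi=(H_{\mu}-z)^{-1}f-(H_{\infty}-z)^{-1}f$ satisfies
$$
\|\varphi\|^{2}\leq\frac{C}{\vartheta(1+\mu)}\,\|\varphi\|_{1}\|F\|_{-1}\leq\frac{C}{\vartheta^{4}(1+\mu)}\,\|f\|^{2}\,.
$$
The spectral projection of $H_{\mu}$ along $\Gamma$ is thus norm continuous in $\mu\in[0,+\infty]$. Its rank is constant, and equals $\ell$ at $\mu=+\infty$. Finally, $H$ has no spectrum in $G$.
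\end{proof}

In \cite{FMN} the projection is defined by a contour around these eigenvalues, drawn in the part of $G(t)$ where $|\Real z-\lambda^{0}(t)|\leq\Xi h$. Since $\Omega(t)$ is convex, such a contour encloses no other spectrum and gives the same operator \eqref{eq.P}.

\section{Adiabatic evolution}
\label{se.adiab}

Write $R=(z-H(t))^{-1}\in\cL(H^{-1},H^{1})$. It is a $\mathcal{C}^{2}$ function of $t$ with $\dot R=R\dot HR$. Besides $P_{0}$ we shall use a single auxiliary operator,
\begin{equation}
\label{eq.X}
X(t)=\frac{1}{2i\pi}\int_{\Gamma(t)}R^{2}\dot HR\,dz\ \in\cL(H^{-1},H^{1})\,.
\end{equation}
Invertibility is an open condition and $\lambda^{0}$ is continuous. For $t$ near $t_{0}$, Cauchy's theorem therefore allows us to replace $\Gamma(t)$ by $\Gamma(t_{0})$ in \eqref{eq.P} and \eqref{eq.X}. Hence $P_{0}$ and $X$ are $\mathcal{C}^{1}$ and may be differentiated under the integral sign. By Proposition~\ref{pr.res} and \eqref{eq.bound}, each factor $R$ costs $C\vartheta^{-2}$ and each factor $\dot H$ or $\ddot H$ costs $C$, so that
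\begin{equation}
\label{eq.poly}
\|\dot P_{0}\|\leq C\vartheta^{-4}\,,\qquad\|X\|\leq C\vartheta^{-6}\,,\qquad\|\dot X\|\leq C\vartheta^{-8}\,.
\end{equation}
Likewise $P_{0}HP_{0}=HP_{0}=\frac{1}{2i\pi}\int_{\Gamma(t)}zR\,dz$ is bounded on $L^{2}$ and continuous in $t$.

Kato's parallel transport is the solution of
$$
\partial_{t}\Phi_{0}(t,s)=[\dot P_{0}(t),P_{0}(t)]\,\Phi_{0}(t,s)\,,\qquad\Phi_{0}(s,s)=\Id\,.
$$
Its inverse is $\Phi_{0}(s,t)$. Differentiating $P_{0}^{2}=P_{0}$ gives $P_{0}\dot P_{0}P_{0}=0$ and $[[\dot P_{0},P_{0}],P_{0}]=\dot P_{0}$, whence
\begin{equation}
\label{eq.inter}
P_{0}(t)\Phi_{0}(t,s)=\Phi_{0}(t,s)P_{0}(s)\,.
\end{equation}

\begin{theorem}
\label{th.main}
Assume {\rm(H1)(H2)(H3)} and $\theta_{0}=ih^{N_{0}}$ with $N_{0}>1$. There exist $h_{0},C_{0}>0$ such that the following holds for $h\leq h_{0}$. Let $s\in[0,T]$, $r\in\mathcal{C}^{0}([0,T];L^{2}(\R))$ and $u_{s},r_{s}\in L^{2}(\R)$ with $P_{0}(s)u_{s}=u_{s}$. Let $u^{h}$ and $v^{h}$ be the solutions on $[s,T]$ of
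\begin{align}
\label{eq.u}
i\varepsilon\partial_{t}u^{h}&=H(t)u^{h}+r(t)\,,& u^{h}(s)&=u_{s}+r_{s}\,,\\
\label{eq.v}
i\varepsilon\partial_{t}v^{h}&=\Phi_{0}(s,t)P_{0}(t)H(t)P_{0}(t)\Phi_{0}(t,s)v^{h}\,,& v^{h}(s)&=u_{s}\,.
\end{align}
\textbf{i)} If $0<\varepsilon\leq h^{10N_{0}}/C_{0}$, then
$$
\max_{t\in[s,T]}\|u^{h}(t)-\Phi_{0}(t,s)v^{h}(t)\|
\leq\frac{C_{0}\,\varepsilon}{h^{10N_{0}}}\|u_{s}\|+\|r_{s}\|+\frac{1}{\varepsilon}\int_{s}^{T}\|r(t)\|\,dt\,.
$$
\textbf{ii)} If $\varepsilon=e^{-\tau/h}$ with $\tau>0$, then for every $\delta>0$
$$
\max_{t\in[s,T]}\|u^{h}(t)-\Phi_{0}(t,s)v^{h}(t)\|
\leq C_{\tau,\delta}\Big[\varepsilon^{1-\delta}\|u_{s}\|+\|r_{s}\|+\frac{1}{\varepsilon}\max_{t\in[s,T]}\|r(t)\|\Big]\,,
$$
where $C_{\tau,\delta}$ depends only on $\tau$, $\delta$ and the fixed data.
\end{theorem}

\begin{remark}
Statement ii) is \cite[Theorem~7.1]{FMN}. On that time scale, i) replaces $\varepsilon^{1-\delta}$ by a constant times $\varepsilon|\log\varepsilon|^{10N_{0}}$; we have not tried to lower the exponent. The stationary analysis of \cite{FMN} also gives the exponentially accurate position of the resonances, the stability of the Fermi golden rule and uniform bounds on $P_{0}$ and $\dot P_{0}$. These facts are neither used nor recovered here.
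\end{remark}

\begin{proof}
\textbf{a) Reduction.} Set $\uad(t)=\Phi_{0}(t,s)v^{h}(t)$ and
$$
E=\max_{t\in[s,T]}\|\uad(t)-U^{\varepsilon}(t,s)u_{s}\|\,.
$$
Equation \eqref{eq.v} has a bounded continuous generator, so $\uad$ is $\mathcal{C}^{1}$ and $E$ is finite. By \eqref{eq.duh} and the contraction property,
$$
\|u^{h}(t)-U^{\varepsilon}(t,s)u_{s}\|\leq\|r_{s}\|+\frac{1}{\varepsilon}\int_{s}^{T}\|r(\sigma)\|\,d\sigma\,.
$$
Only $E$ remains to be estimated. By \eqref{eq.inter}, the right-hand side of \eqref{eq.v} lies in the range of $P_{0}(s)$. So does $v^{h}(t)$, and therefore $\uad(t)=P_{0}(t)\uad(t)\in D(H(t))$. With $P_{0}\dot P_{0}P_{0}=0$ we get
\begin{equation}
\label{eq.uad}
i\varepsilon\partial_{t}\uad=H\uad+i\varepsilon\dot P_{0}\uad\,.
\end{equation}

\noindent\textbf{b) The corrector.} From $HR=zR-1$ on $H^{-1}$ and $RH=zR-1$ on $H^{1}$, we find
$$
H(R^{2}\dot HR)-(R^{2}\dot HR)H=R^{2}\dot H-\dot R\quad\text{on }H^{1}\,.
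$$
The integral of $R^{2}=-\partial_{z}R$ along $\Gamma(t)$ vanishes. Hence
\begin{equation}
\label{eq.comm}
XH-HX=\dot P_{0}\quad\text{on }H^{1}\,.
\end{equation}
In particular $X(t)$ preserves $D(H(t))$. The function
$$
\psi=\uad-i\varepsilon X\uad
$$
is thus $\mathcal{C}^{1}$ in $L^{2}$ with $\psi(t)\in D(H(t))$. By \eqref{eq.uad} and \eqref{eq.comm} it solves
\begin{align*}
(i\varepsilon\partial_{t}-H)\psi
&=i\varepsilon\big(\dot P_{0}-XH+HX\big)\uad+\varepsilon^{2}\big(\dot X+X\dot P_{0}\big)\uad\\
&=\varepsilon^{2}\big(\dot X+X\dot P_{0}\big)\uad\,.
\end{align*}

\noindent\textbf{c) Absorption.} Formula \eqref{eq.duh}, applied to $\psi$, reads
$$
\uad(t)-U^{\varepsilon}(t,s)u_{s}
=i\varepsilon\Big[X(t)\uad(t)-U^{\varepsilon}(t,s)X(s)u_{s}
-\int_{s}^{t}U^{\varepsilon}(t,\sigma)\big(\dot X+X\dot P_{0}\big)(\sigma)\,\uad(\sigma)\,d\sigma\Big]\,.
$$
By \eqref{eq.poly} and $\|U^{\varepsilon}\|\leq1$, there is a constant $C_{0}$ such that
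$$
E\leq\frac{C_{0}\,\varepsilon}{2\vartheta^{10}}\max_{t\in[s,T]}\|\uad(t)\|
\leq\frac{C_{0}\,\varepsilon}{2\vartheta^{10}}\big(\|u_{s}\|+E\big)\,.
$$
When $C_{0}\varepsilon\leq\vartheta^{10}$, this yields $E\leq C_{0}\varepsilon\vartheta^{-10}\|u_{s}\|$ and proves i).

\noindent\textbf{d) The exponential time scale.} Let $\varepsilon=e^{-\tau/h}$. Then $h^{-10N_{0}}\leq C_{\tau,\delta}\,\varepsilon^{-\delta}$, and the condition of i) holds for $h\leq h_{1}(\tau)$. This gives ii) for such $h$. If $h_{1}(\tau)<h\leq h_{0}$, then \eqref{eq.uad}, \eqref{eq.diss} and \eqref{eq.poly} give $\partial_{t}\|\uad\|^{2}\leq Ch_{1}^{-4N_{0}}\|\uad\|^{2}$, hence $E\leq C_{\tau}\|u_{s}\|$. Since $\varepsilon^{1-\delta}\geq e^{-\tau/h_{1}}$ in this range, ii) holds there too.
\end{proof}

\appendix
\section{Non-autonomous Cauchy problems}
\label{se.app}

Let $A(t)$, $t\in[0,T]$, be densely defined operators in a Banach space $\mathcal{H}$. A \emph{classical solution} of $\dot y=A(t)y+f(t)$ is a function $y\in\mathcal{C}^{1}([s,T];\mathcal{H})$ with $y(t)\in D(A(t))$ which satisfies the equation for all $t$. We say that $A(t)$ \emph{generates the dynamical system} $S(t,s)$, $0\leq s\leq t\leq T$, when:
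\begin{itemize}
\item the $S(t,s)$ are bounded and jointly strongly continuous, with $S(s,s)=\Id$ and $S(t,\sigma)S(\sigma,s)=S(t,s)$;
\item for $y_{s}\in D(A(s))$, the function $S(\cdot,s)y_{s}$ is a classical solution of $\dot y=A(t)y$.
\end{itemize}
The following theorem is due to Kato \cite{Kat2}. In this form it is Theorem~4.8 of \cite[Chapter~5]{Paz}, read with Theorems~2.2 and~4.3 of the same chapter.

\begin{theorem}
\label{th.kato}
Assume that the $A(t)$ generate strongly continuous semigroups and have a common domain $D$, and that $t\mapsto A(t)y$ is $\mathcal{C}^{1}$ for every $y\in D$. Assume also that, for some constants $M$ and $\omega$,
\begin{equation}
\label{eq.stab}
\big\|e^{\sigma_{n}A(t_{n})}\cdots e^{\sigma_{1}A(t_{1})}\big\|\leq Me^{\omega(\sigma_{1}+\cdots+\sigma_{n})}
\end{equation}
whenever $n\geq1$, $0\leq t_{1}\leq\cdots\leq t_{n}\leq T$ and $\sigma_{1},\ldots,\sigma_{n}\geq0$. Then $A(t)$ generates a dynamical system.
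\end{theorem}

Duhamel's formula does not require a common domain. We recall the standard argument, which can be found for instance in \cite[Section~2]{Sch}.

\begin{lemma}
\label{le.duh}
If $A(t)$ generates $S(t,s)$ and $f$ is continuous, then every classical solution of $\dot y=A(t)y+f(t)$ satisfies $y(t)=S(t,s)y(s)+\int_{s}^{t}S(t,\sigma)f(\sigma)\,d\sigma$.
\end{lemma}

\begin{proof}
The increment of the continuous function $\sigma\mapsto S(t,\sigma)y(\sigma)$ between $\sigma$ and $\sigma+\nu$ is
$$
S(t,\sigma+\nu)\big[y(\sigma+\nu)-S(\sigma+\nu,\sigma)y(\sigma)\big]=\nu\,S(t,\sigma)f(\sigma)+o(\nu)\,,\qquad\nu\to0^{+}\,.
$$
This function has a continuous right derivative. It is therefore $\mathcal{C}^{1}$, and it suffices to integrate from $s$ to $t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASFr}
W.K. Abou~Salem and J.~Fr\"ohlich.
\newblock Adiabatic theorems for quantum resonances.
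\newblock {\em Comm. Math. Phys.}, 273:651--675, 2007.

\bibitem{AFGG}
J.E. Avron, M.~Fraas, G.M. Graf, and P.~Grech.
\newblock Adiabatic theorems for generators of contracting evolutions.
\newblock {\em Comm. Math. Phys.}, 314:163--191, 2012. arXiv:1106.4661.

\bibitem{ASY}
J.E. Avron, R.~Seiler, and L.G. Yaffe.
\newblock Adiabatic theorems and applications to the quantum Hall effect.
\newblock {\em Comm. Math. Phys.}, 110:33--49, 1987.

\bibitem{CDKS}
J.M. Combes, P.~Duclos, M.~Klein, and R.~Seiler.
\newblock The shape resonance.
\newblock {\em Comm. Math. Phys.}, 110:215--236, 1987.

\bibitem{DeWe}
A.~Debussche and H.~Weber.
\newblock The Schr\"odinger equation with spatial white noise potential.
\newblock {\em Electron. J. Probab.}, 23, 2018.

\bibitem{ElHa}
A.~Elgart and G.A. Hagedorn.
\newblock An adiabatic theorem for resonances.
\newblock {\em Comm. Pure Appl. Math.}, 64:1029--1058, 2011. arXiv:1002.1741.

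\bibitem{FMN}
A.~Faraj, A.~Mantile, and F.~Nier.
\newblock Adiabatic evolution of 1D shape resonances: an artificial interface conditions approach.
\newblock {\em Math. Models Methods Appl. Sci.}, 21:541--618, 2011. arXiv:1001.3665.

\bibitem{FMN2}
A.~Faraj, A.~Mantile, and F.~Nier.
\newblock An explicit model for the adiabatic evolution of quantum observables driven by 1D shape resonances.
\newblock arXiv:1006.0606, 2010.

\bibitem{HaLa}
M.~Hairer and C.~Labb\'e.
\newblock A simple construction of the continuum parabolic Anderson model on $\mathbf{R}^{2}$.
\newblock {\em Electron. Commun. Probab.}, 20, 2015.

\bibitem{HeSj}
B.~Helffer and J.~Sj\"ostrand.
\newblock {\em R\'esonances en limite semi-classique}.
\newblock M\'em. Soc. Math. France (N.S.), 24--25, 1986.

\bibitem{HMS}
M.~Hitrik, A.~Mantile, and J.~Sj\"ostrand.
\newblock Adiabatic evolution and shape resonances.
\newblock arXiv:1711.07583, 2017.

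\bibitem{Kat1}
T.~Kato.
\newblock On the adiabatic theorem of quantum mechanics.
\newblock {\em J. Phys. Soc. Japan}, 5:435--439, 1950.

\bibitem{Kat2}
T.~Kato.
\newblock Linear evolution equations of ``hyperbolic'' type.
\newblock {\em J. Fac. Sci. Univ. Tokyo Sect. I}, 17:241--258, 1970.

\bibitem{Nen}
G.~Nenciu.
\newblock Linear adiabatic theory. Exponential estimates.
\newblock {\em Comm. Math. Phys.}, 152:479--496, 1993.

\bibitem{Ni}
F.~Nier.
\newblock Une approche alternative de l'\'evolution adiabatique des r\'esonances de forme 1D.
\newblock {\em S\'eminaire \'Equations aux d\'eriv\'ees partielles}, \'Ecole polytechnique, expos\'e 13, 2009--2010.

\bibitem{Paz}
A.~Pazy.
\newblock {\em Semigroups of linear operators and applications to partial differential equations}.
\newblock Springer-Verlag, New York, 1983.

\bibitem{Per}
G.~Perelman.
\newblock Evolution of adiabatically perturbed resonant states.
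\newblock {\em Asymptot. Anal.}, 22:177--203, 2000.

\bibitem{Sch}
J.~Schmid.
\newblock Adiabatic theorems for general linear operators with time-dependent domains.
\newblock arXiv:1804.11255, 2018.

\end{thebibliography}

\end{document}
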